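\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}

\title[Short proofs under $0$-weighted Ricci bounds]{Short proofs of four estimates\\ under lower $0$-weighted Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C20}
\keywords{Weighted Ricci curvature; Steklov eigenvalue; minimal hypersurface; ABP estimate; Sobolev inequality}

\begin{document}

\begin{abstract}
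We give short proofs of the four main theorems of Fujitani-Sakurai on the $0$-weighted Ricci curvature.
One energy inequality yields both the Wang-Xia and the Choi-Wang type estimates.
For the latter we cut the ambient manifold open along the hypersurface, which removes the Frankel property, the separation argument, the diameter bound and the universal covering from the proof.
The ABP estimate follows from the unweighted Jacobian inequality by one Sturm comparison, and the Sobolev inequality is a corollary of it.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq 2$, without boundary unless we say otherwise, and $f\in C^\infty(M)$.
The weighted measure, the weighted Laplacian and the \textit{$0$-weighted Ricci curvature} of $(M,g,f)$ are
\begin{equation*}
m_f:=\e^{-f}v_g,\quad \Delta_f:=\Delta-\langle\nabla f,\nabla\cdot\rangle,\quad \Ric_f^0:=\Ric+\Hess f+\frac{\d f\otimes \d f}{n}.
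\end{equation*}
Integrals without a specified measure are taken with respect to $m_f$, or to the induced weighted measure on a hypersurface.

\subsection{Background}

The tensor $\Ric_f^0$ is the member $N=0$ of the family $\Ric_f^N=\Ric+\Hess f-(N-n)^{-1}\d f\otimes\d f$.
A lower bound on it is weaker than the same bound for any $N\in[n,+\infty]$.
Fujitani-Sakurai \cite{FS} have extended four results to such bounds:
the Steklov eigenvalue estimate of Wang-Xia \cite{WX} (see also \cite{BS}),
the eigenvalue estimate of Choi-Wang \cite{CW} (see also \cite{CMZ}, \cite{LW}, \cite{MD}),
the Alexandroff-Bakelman-Pucci (ABP) estimate of Cabr\'e \cite{C} and Wang-Zhang \cite{WZ},
and the Sobolev inequality of Brendle \cite{B} (see also \cite{J}).
Lee-Wei \cite{LeW} have since obtained the last of these for $\Ric^1_f\geq 0$; we do not treat that extension.

\subsection{Main theorems}

We prove the four theorems of \cite{FS} with the same hypotheses and constants.
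The proofs differ from the earlier ones as follows.
\begin{enumerate}\setlength{\itemsep}{4pt}
\item \textit{Wang-Xia type estimate} (Theorem \ref{thm:WX}).
The arguments in \cite{BS}, \cite{FS} first establish a Xia type lower bound for the boundary eigenvalue, and then return to a Reilly formula to estimate a normal derivative.
In \cite{FS} this involves two modified Reilly formulas and two Dirichlet problems.
We keep the test function of \cite{WX}, and read off both bounds from one quadratic inequality for its energy.
\item \textit{Choi-Wang type estimate} (Theorem \ref{thm:CW}).
The proof in \cite{FS} works on one side of the hypersurface.
To make sense of a side, it uses a Frankel theorem, a separation argument, a Myers type theorem and the universal covering.
We apply the inequality behind (1) to the manifold cut open along the hypersurface, and need none of these.
\item \textit{ABP estimate} (Theorem \ref{thm:ABP}).
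We replace the weighted Riccati inequality and its reparametrization by an explicit barrier for the unweighted Jacobian.
\item \textit{Sobolev inequality} (Theorem \ref{thm:Sob}).
We apply the statement of (3) to the solution of Brendle's Neumann problem, so that no second contact set or Jacobian argument is required.
\end{enumerate}
The gain is in (1) and, above all, in (2).
In (3) and (4) the method is still that of \cite{C}, \cite{WZ}, \cite{B}, and we claim only a more economical execution.

No result of \cite{FS} and no weighted comparison theorem is used.
We assume only textbook material: the classical Bochner formula, the variation formulas for the energy of curves, the Jacobi equation, the area formula, and linear elliptic theory.

\subsection{Organization}

Section \ref{sec:WX} contains the energy inequality (Proposition \ref{prop:key}) and the Steklov estimate.
Section \ref{sec:CW} applies that inequality to weighted minimal hypersurfaces.
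Sections \ref{sec:ABP} and \ref{sec:Sob}, which are independent of the preceding two, treat the ABP estimate and the Sobolev inequality.

\section{Steklov eigenvalue estimate}\label{sec:WX}

In this section $M$ is compact with non-empty boundary and outer unit normal $\nu$.
On $\partial M$ we put $\II(X,Y):=\langle\nabla_X\nu,Y\rangle$ and $H_f:=\tr\II-f_\nu$.
Let $\lambda_{1,\partial M}$ be the first non-zero eigenvalue of $-\Delta_{f,\partial M}$.
The first non-zero eigenvalue of the Steklov problem $\Delta_fw=0$, $w_\nu=\mu w$ is given by the Rayleigh principle
\begin{equation}\label{eq:Rayleigh}
\lambda^{\mathrm{Ste}}_{1,M}=\inf\left\{\int_M|\nabla w|^2\ \Big|\ \int_{\partial M}w=0,\ \int_{\partial M}w^2=1\right\}.
\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{FS}}]\label{thm:WX}
Suppose that $\Ric_f^0\geq 0$, $\II\geq\sigma\,g_{\partial M}$ and $H_f\geq k$ with constants $\sigma,k>0$.
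Then $\lambda:=\lambda_{1,\partial M}$ satisfies $\lambda\geq k\sigma$, and
\begin{equation*}
\lambda^{\mathrm{Ste}}_{1,M}\leq\frac{\sqrt{\lambda}\,\bigl(\sqrt{\lambda}+\sqrt{\lambda-k\sigma}\bigr)}{k}.
\end{equation*}
\end{thm}

The bound $\lambda\geq k\sigma$ is due to Xia \cite{X} for constant $f$, and to Kolesnikov-Milman \cite{KM} in general.

\subsection{Energy inequality}

The following is Reilly's computation \cite{R} (cf. \cite{MD}), carried out only for $f$-harmonic functions.
For these, the term $\d f\otimes\d f/n$ in $\Ric^0_f$ is paid for by the trace of the Hessian.
In this statement $M$ may be disconnected, provided that every component has boundary.

\begin{prop}\label{prop:key}
Let $z\in C^\infty(\partial M)$ satisfy $\Delta_{f,\partial M}z=-\lambda z$, and let $u\in C^\infty(M)$ solve $\Delta_fu=0$ with $u|_{\partial M}=z$.
Put $\En:=\int_M|\nabla u|^2=\int_{\partial M}z\,u_\nu$.
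Then, with $\nabla z$ denoting the gradient on $\partial M$,
\begin{equation}\label{eq:key}
\int_M\Ric_f^0(\nabla u,\nabla u)+\int_{\partial M}\left(H_f\,u_\nu^2+\II(\nabla z,\nabla z)\right)\leq 2\lambda\,\En.
\end{equation}
\end{prop}

\begin{proof}
Insert $\Delta u=\langle\nabla f,\nabla u\rangle$ into the Bochner formula and into $|\Hess u|^2\geq(\Delta u)^2/n$.
This gives
\begin{equation}\label{eq:int}
\tfrac12\Delta_f|\nabla u|^2=|\Hess u|^2+(\Ric+\Hess f)(\nabla u,\nabla u)\geq\Ric_f^0(\nabla u,\nabla u).
\end{equation}
On $\partial M$ we have $\nabla u=\nabla z+u_\nu\nu$, and
\begin{align*}
0=\Delta_fu&=-\lambda z+H_f\,u_\nu+\Hess u(\nu,\nu),\\
\Hess u(\nu,\nabla z)&=\langle\nabla u_\nu,\nabla z\rangle-\II(\nabla z,\nabla z).
\end{align*}
Hence
\begin{equation*}
\tfrac12(|\nabla u|^2)_\nu=\Hess u(\nu,\nabla u)=\lambda z\,u_\nu+\langle\nabla u_\nu,\nabla z\rangle-H_f\,u_\nu^2-\II(\nabla z,\nabla z).
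\end{equation*}
Each of the first two terms on the right has integral $\lambda\En$ over $\partial M$.
So \eqref{eq:key} follows from \eqref{eq:int} and the divergence theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:WX}}

Apply Proposition \ref{prop:key} to an eigenfunction $z$ for $\lambda=\lambda_{1,\partial M}$ with $\int_{\partial M}z^2=1$.
We have $\int_{\partial M}|\nabla z|^2=\lambda$, and $\int_{\partial M}u_\nu^2\geq\En^2$ by the Cauchy-Schwarz inequality.
Thus \eqref{eq:key} gives
\begin{equation}\label{eq:quad}
k\En^2+\sigma\lambda\leq2\lambda\En,\quad\text{that is,}\quad(k\En-\lambda)^2\leq\lambda(\lambda-k\sigma).
\end{equation}
Therefore $\lambda\geq k\sigma$ and $k\En\leq\lambda+\sqrt{\lambda(\lambda-k\sigma)}$.
Since $\int_{\partial M}z=0$, we have $\lambda^{\mathrm{Ste}}_{1,M}\leq\En$ by \eqref{eq:Rayleigh}.
\qed

\begin{rem}
We did not assume that $\partial M$ is connected, but this also follows.
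For locally constant $z$, \eqref{eq:quad} holds with $\lambda=0$ and forces $\En=0$, so $z$ is constant.
\end{rem}

\section{Eigenvalue estimate on weighted minimal hypersurfaces}\label{sec:CW}

A hypersurface $\Sigma$ is \textit{$f$-minimal} when $H_f=0$ for either local choice of unit normal.
We write $\lambda_{1,\Sigma}$ for the first non-zero eigenvalue of $-\Delta_{f,\Sigma}$.

\begin{thm}[{\cite[Theorem 3.1]{FS}}]\label{thm:CW}
Suppose that $M$ is closed and $\Ric_f^0\geq Kg$ with $K>0$.
Then every closed embedded $f$-minimal hypersurface $\Sigma\subset M$ satisfies $\lambda_{1,\Sigma}\geq K/2$.
\end{thm}

\subsection{Cutting along the hypersurface}

Let $S$ be the unit normal bundle of $\Sigma$, a two-sheeted covering of $\Sigma$.
For small $\epsilon>0$, attach the collar $S\times[0,\epsilon)$ to $M\setminus\Sigma$ by the map $(\xi,t)\mapsto\exp(t\xi)$, $t>0$.
The result is a compact manifold $\widehat M$ with boundary $S$, and we pull back $g$ and $f$ by the natural immersion $\pi:\widehat M\to M$.
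Since $M$ is connected, every component of $\widehat M$ has boundary.
The two boundary points over a point of $\Sigma$ have opposite outer normals, and hence opposite second fundamental forms.
None of this requires $\Sigma$ to be connected, two-sided or separating.

\subsection{Proof of Theorem \ref{thm:CW}}

Take an eigenfunction for $\lambda=\lambda_{1,\Sigma}$, let $z$ be its pullback to $\partial\widehat M$, and apply Proposition \ref{prop:key} on $\widehat M$.
The boundary integral in \eqref{eq:key} vanishes, because $H_f=0$ and the values of $\II(\nabla z,\nabla z)$ on the two sheets cancel.
Hence $K\En\leq2\lambda\En$.
Since $z$ is not locally constant, $\En>0$, and so $\lambda\geq K/2$.
\qed

\begin{rem}
The cancellation of $\II$ between two sides appears in Brendle-Tsiamis \cite{BT} for shrinkers in Euclidean space, and in Chen \cite{Ch} for hypersurfaces of the sphere.
In both settings the hypersurface separates.
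Cutting along a hypersurface is also a familiar operation (see e.g., \cite{S}).
Our observation is that the two together make the topological part of the Choi-Wang argument unnecessary.
\end{rem}

\section{ABP estimate}\label{sec:ABP}

Fix $a>0$, a compact set $E\subset M$, a bounded domain $U\subset M$ and $u\in C^2(\overline U)$, and write $d_y:=d(y,\cdot)$.
The \textit{contact set} $A=A_a(E,U,u)$ consists of the points at which $u+\frac a2d_y^2$ attains its minimum over $\overline U$ for some $y\in E$.
It is compact.

For $\kappa\in\mathbb R$, let $s_\kappa$ solve $s_\kappa''+\kappa s_\kappa=0$ with $s_\kappa(0)=0$, $s_\kappa'(0)=1$.
Put $\mathcal S_\kappa(t):=s_\kappa(t)/t$ and $\mathcal H_\kappa(t):=t\,s_\kappa'(t)/s_\kappa(t)$, both equal to $1$ at $t=0$; the product $\mathcal S_\kappa\mathcal H_\kappa$ always means $s_\kappa'$.
On $U$ we define
\begin{gather*}
\Phi_t(x):=\exp_x\left(\frac{t\,\nabla u(x)}{a}\right),\qquad s_{a,f,u}(x):=\int_0^1\e^{-\frac2nf(\Phi_t(x))}\,\d t,\\
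J:=\mathcal S_\kappa\left(\frac{s_{a,f,u}|\nabla u|}{a}\right)\left\{\mathcal H_\kappa\left(\frac{s_{a,f,u}|\nabla u|}{a}\right)+\frac{\e^{\frac{2f}{n}}s_{a,f,u}\,\Delta_fu}{na}\right\}.
\end{gather*}

\begin{thm}[{\cite[Theorem 4.1]{FS}}]\label{thm:ABP}
Suppose that $\Ric_f^0\geq n\kappa\,\e^{-\frac{4f}{n}}g$ and $A\subset U$.
Then $J\geq0$ on $A$, and
\begin{equation*}
m_f(E)\leq\int_AJ^n\,\d m_f.
\end{equation*}
\end{thm}

\subsection{Unweighted Jacobian}

The next lemma involves neither $f$ nor a curvature bound.
It is standard (cf. \cite{WZ}, \cite[Section 2]{B}), and we include the proof to keep the paper self-contained.

\begin{lem}\label{lem:Jac}
Let $x\in U$ minimize $u+\frac a2d_y^2$ over $\overline U$.
Then $\gamma(t):=\Phi_t(x)$, $t\in[0,1]$, is a minimal geodesic from $x$ to $y$; in particular, $|\nabla u(x)|=a\,d(x,y)$.
The function $\theta(t):=|\det(\d\Phi_t)_x|^{1/n}$ is positive on $[0,1)$, and there
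\begin{equation*}
\theta''\leq-\frac{\Ric(\gamma',\gamma')}{n}\,\theta,\qquad\theta(0)=1,\qquad\theta'(0)=\frac{\Delta u(x)}{na}.
\end{equation*}
\end{lem}

\begin{proof}
A minimal geodesic $[0,1]\to M$ from $x$ to $y$ minimizes $a^{-1}u(c(0))+\frac12\int_0^1|c'|^2\,\d t$ among paths $c$ from $U$ to $y$.
By the first variation formula its initial velocity is $\nabla u(x)/a$, so it is $\gamma$.
In a parallel orthonormal frame along $\gamma$, let $B$, $R(t)$ and $P(t)$ be the matrices of $a^{-1}\Hess u(x)$, $R(\cdot,\gamma')\gamma'$ and $(\d\Phi_t)_x$.
Then $P''=-RP$, $P(0)=\mathrm{Id}$ and $P'(0)=B$.
By the second variation formula, the form
\begin{equation*}
I(Z,W):=\langle BZ(0),W(0)\rangle+\int_0^1\left(\langle Z',W'\rangle-\langle RZ,W\rangle\right)\d t
\end{equation*}
is positive semi-definite on piecewise smooth fields vanishing at $t=1$.

Suppose $P(\tau)\xi=0$ with $0<\tau<1$.
Let $Z$ be $P\xi$ on $[0,\tau]$ and $0$ afterwards.
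Integration by parts gives $I(Z,W)=\langle P'(\tau)\xi,W(\tau)\rangle$.
Thus $I(Z,Z)=0$, and semi-definiteness implies $I(Z,\cdot)=0$, that is, $P'(\tau)\xi=0$.
The Jacobi field $P\xi$ then vanishes identically, so $\xi=0$.
Hence $P$ is invertible on $[0,1)$.

The matrix $Q:=P'P^{-1}$ is symmetric, because $P^{\top}P'-(P')^{\top}P$ is constant and vanishes at $0$.
From $Q'=-Q^2-R$ and $n\theta'/\theta=\tr Q$ we obtain the value of $\theta'(0)$ and
\begin{equation*}
n\,\frac{\theta''}{\theta}=\frac{(\tr Q)^2}{n}-|Q|^2-\tr R\leq-\Ric(\gamma',\gamma').\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:ABP}}

Fix $x\in A$, and let $\gamma,\theta$ be as in Lemma \ref{lem:Jac}.
Let $h$ solve
\begin{equation*}
h''=-\frac{\kappa|\nabla u(x)|^2}{a^2}\,h,\qquad h(0)=1,\qquad h'(0)=\frac{\e^{\frac{2f(x)}{n}}\Delta_fu(x)}{na},
\end{equation*}
and set
\begin{equation*}
\rho(t):=\e^{\frac{f(\gamma(t))-f(x)}{n}},\qquad s(t):=\int_0^t\e^{-\frac{2f(\gamma(\tau))}{n}}\,\d\tau,\qquad\eta(t):=\rho(t)\,h(s(t)).
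\end{equation*}
Solving the equation for $h$ shows that $h(s(1))=J(x)$.
Also $\eta(0)=1$ and $\eta'(0)=\Delta u(x)/(na)$, so $\eta$ and $\theta$ have the same initial data.
Since $\rho^2s'$ is constant and $n\rho''/\rho=(\Ric_f^0-\Ric)(\gamma',\gamma')$, we have
\begin{equation*}
\eta''=q\,\eta,\qquad q:=\frac{\rho''}{\rho}-\kappa\,\e^{-\frac{4f(\gamma)}{n}}|\gamma'|^2\geq-\frac{\Ric(\gamma',\gamma')}{n}.
\end{equation*}
The last inequality is exactly the curvature assumption.

Now we use Sturm's argument.
As long as $\eta>0$ and $t<1$, we have $(\eta'\theta-\eta\theta')'=\eta(q\theta-\theta'')\geq0$.
So $\eta/\theta$ is non-decreasing, and $\eta\geq\theta$.
As $\theta>0$ on $[0,1)$, the function $\eta$ has no zero there, and by continuity $0\leq\theta(1)\leq\eta(1)=\rho(1)J(x)$.
In other words,
\begin{equation*}
J(x)\geq0,\qquad\e^{-f(\Phi_1(x))}\,|\det(\d\Phi_1)_x|\leq J(x)^n\,\e^{-f(x)}.
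\end{equation*}
For every $y\in E$ the function $u+\frac a2d_y^2$ has a minimum point, which lies in $A\subset U$.
Hence $E\subset\Phi_1(A)$ by Lemma \ref{lem:Jac}, and the area formula for the $C^1$ map $\Phi_1$ finishes the proof.
\qed

\begin{rem}
The passage from $h$ to $\eta$ is the classical Liouville transformation.
The parameter $s$, which is also used in \cite{FS}, comes from Wylie-Yeroshkin \cite{WY} and Kuwae-Li \cite{KL}.
Related Jacobian bounds can be found in \cite{Sa}, \cite{LeW}.
\end{rem}

\section{Sobolev inequality}\label{sec:Sob}

Fix $o\in M$ and put $\mathcal V:=\limsup_{r\to+\infty}r^{-n}m_f(B_r(o))$.

\begin{thm}[{\cite[Theorem 5.1]{FS}}]\label{thm:Sob}
Suppose that $\Ric_f^0\geq0$ and $f\geq b$ with $b\in\mathbb R$.
If $\Omega\subset M$ is a bounded domain with smooth boundary and $\varphi\in C^\infty(\overline\Omega)$ is positive, then
\begin{equation*}
\int_\Omega\bigl|\nabla(\e^{\frac{2f}{n}}\varphi)\bigr|+\int_{\partial\Omega}\e^{\frac{2f}{n}}\varphi\geq n\,\e^{\frac{2b}{n}}\,\mathcal V^{\frac1n}\left(\int_\Omega\varphi^{\frac{n}{n-1}}\right)^{\frac{n-1}{n}}.
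\end{equation*}
\end{thm}

\begin{proof}
Put $\psi:=\e^{2f/n}\varphi$, and write the left-hand side as $nc\int_\Omega\varphi^{n/(n-1)}$ with $c\geq0$.
This is the compatibility condition for the Neumann problem (cf. \cite{B}, \cite{FS})
\begin{equation*}
\psi\,\Delta_fu+\langle\nabla\psi,\nabla u\rangle=nc\,\varphi^{\frac{n}{n-1}}-|\nabla\psi|\ \text{ in }\Omega,\qquad u_\nu=1\ \text{ on }\partial\Omega.
\end{equation*}
The data are Lipschitz, so there is a solution $u\in C^2(\overline\Omega)$.
Wherever $|\nabla u|\leq1$, the equation gives $\e^{2f/n}\Delta_fu\leq nc\,\varphi^{1/(n-1)}$.

Take $r>D>\max_{\overline\Omega}d_o$.
We apply Theorem \ref{thm:ABP} with $\kappa=0$, $a=1/r$, $U=\Omega$ and $E=\overline B_{r-D}(o)$.
For $y\in E$ we have $d_y<r$ on $\overline\Omega$.
Hence $u+d_y^2/(2r)$ decreases along the inner normal at each point of $\partial\Omega$, at a rate of at least $1-d_y/r>0$.
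Thus $A\subset\Omega$, and Lemma \ref{lem:Jac} shows that $|\nabla u|<1$ on $A$.
Since $0<s_{a,f,u}\leq\e^{-2b/n}$, on $A$ we have
\begin{equation*}
0\leq J=1+\frac rn\,\e^{\frac{2f}{n}}s_{a,f,u}\,\Delta_fu\leq1+rc\,\e^{-\frac{2b}{n}}\varphi^{\frac1{n-1}}.
\end{equation*}
Therefore
\begin{equation*}
\frac{m_f(B_{r-D}(o))}{r^n}\leq\int_\Omega\left(\frac1r+c\,\e^{-\frac{2b}{n}}\varphi^{\frac1{n-1}}\right)^n.
\end{equation*}
Letting $r\to+\infty$ gives $\mathcal V\leq c^n\e^{-2b}\int_\Omega\varphi^{n/(n-1)}$.
By the definition of $c$, this is the asserted inequality.
\end{proof}

\end{document}
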